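\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{New asymptotic bounds for $r$-identifying codes\\ in the triangular and square grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of vertices of a graph is an $r$-identifying code if it meets every ball of radius $r$ and the intersection determines the centre of the ball. Since 2001, the optimal density of such a code in the triangular grid has been known to lie asymptotically between $1/(3r)$ and $1/(2r)$. We prove that neither of these is the right value. We construct codes of density $3/(7r)+O(r^{-2})$, and we show that for some $\varepsilon>0$ and all large $r$ the density is at least $(1/3+\varepsilon)/r$. In the square grid, we show that the density is at least $(3/8+\varepsilon)/r$, so the lower bound of Honkala and Lobstein (2002) is not asymptotically tight either. The lower bounds follow from the rigidity of a continuous covering problem, and they also hold for locating-dominating codes.
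\end{abstract}

\section{Introduction}

Consider a connected graph $G$ with vertex set $V$ and path distance $d$. For a positive integer $r$ and a vertex $u$, write $B_r(u)=\{v\in V \mid d(u,v)\le r\}$. A \emph{code} is a set $C\subseteq V$, and its members are \emph{codewords}. A vertex $c$ \emph{separates} two vertices if exactly one of them lies in $B_r(c)$, and a code separates them if one of its codewords does. Karpovsky, Chakrabarty and Levitin \cite{kcl} introduced the following notion.

\begin{definition}
A code $C$ is \emph{$r$-identifying} if it meets every ball $B_r(u)$ and separates every two distinct vertices.
\end{definition}

If only the pairs of non-codewords have to be separated, the code is called \emph{$r$-locating-dominating}; this variant goes back to Slater \cite{slater}.

We draw both of our grids on the vertex set
\[
V=\{(x,y)\in\Z^2 \mid x\equiv y \pmod 2\}.
\]
In the \emph{square grid} $G_S$, two vertices are adjacent when their difference is $(\pm1,\pm1)$. In the \emph{triangular grid} $G_T$, the differences $(\pm2,0)$ are allowed as well. With $Q_n=V\cap[-n,n]^2$, the \emph{density} of a set $C\subseteq V$ is
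\[
D(C)=\limsup_{n\to\infty}\frac{|C\cap Q_n|}{|Q_n|}.
\]
(Our proofs are unchanged if the squares are replaced by the dilates of any other parallelogram, so the choice of coordinates does not matter.) We let $D(G,r)$ be the infimum of the densities of the $r$-identifying codes in $G$.

Determining $D(G,r)$ in the square, triangular, hexagonal and king grids is one of the basic problems of the subject; see the survey \cite{hjl}. It has been solved only in the king grid, where the answer is $1/(4r)$ for $r\ge2$ (Charon \emph{et al.} \cite{king}). In each of the other three grids, one exact value is known. These are $1/4$ in the triangular grid for $r=1$ \cite{kcl}, $7/20$ in the square grid for $r=1$ (see Ben-Haim and Litsyn \cite{bl}), and $4/19$ in the hexagonal grid for $r=2$. In the last case the code is from \cite{chl}, and Junnila and Laihonen \cite{jl} proved its optimality by discharging. For the hexagonal grid with other radii, we refer to \cite{st,stanton}.

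For general $r$, Charon, Honkala, Hudry and Lobstein \cite{chhl} proved that
\begin{equation}\label{OldT}
\frac{2}{6r+3}\le D(G_T,r)\le
\begin{cases}
1/(2r+4) & \text{if $4$ divides $r$,}\\
1/(2r+2) & \text{otherwise,}
\end{cases}
\end{equation}
and Honkala and Lobstein \cite{hl} proved that
\begin{equation}\label{OldS}
\frac{3}{8r+4}\le D(G_S,r)\le\frac{2+o(1)}{5r}.
\end{equation}
Better bounds have since been found for several small radii. As far as we know, none of the four leading constants in \eqref{OldT} and \eqref{OldS} has been improved. Both lower bounds count the codewords needed to separate the vertices of a single face. In the king grid, a local count of this kind gives the correct leading constant, and it is natural to ask whether the same happens here.

We answer this question in the negative for both grids, and improve three of the four constants. There is an $\varepsilon>0$ such that, for all sufficiently large $r$,
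\[
\frac{1/3+\varepsilon}{r}\le D(G_T,r)\le\frac{3}{7r}+\frac{8}{r^2}
\qquad\text{and}\qquad
D(G_S,r)\ge\frac{3/8+\varepsilon}{r}.
\]
The upper bound (Theorem~\ref{UpperThm}) comes from an explicit code. It is valid for every $r\ge3$ and is smaller than the one in \eqref{OldT} for every $r\ge126$. The lower bounds (Theorem~\ref{LowerThm}) hold even if a small positive proportion of the vertices is exempt from being identified.

For the lower bounds, we shrink the grid by the factor $r$. Codes that nearly attain a counting bound converge to a measure which solves an exact covering problem in the plane. We show that the resulting covering has to be periodic, and then exclude periodic coverings by Fourier analysis. The argument is similar in spirit to rigidity proofs for piecewise constant strains in elasticity, such as \cite{dm}. Since it uses compactness, it gives no numerical value for $\varepsilon$. The exact leading constants remain open.

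Section~\ref{Basics} translates separation into geometric language. The upper bound is proved in Section~\ref{Upper} and the lower bounds in Section~\ref{Lower}.

\section{Basics}\label{Basics}

Throughout the paper, $L=2r+1$ and $\rho=L/2$. We use the following linear forms on $\R^2$:
\[
\begin{array}{llll}
h_1=y, & h_2=x & & \text{in } G_S,\\[2pt]
h_1=y, & h_2=-(x+y)/2, & h_3=(x-y)/2 & \text{in } G_T.
\end{array}
\]
They are integer-valued on $V$. If $\|z\|=\max_i|h_i(z)|$, then $d(\bu,\bv)=\|\bu-\bv\|$ in both grids. In $G_T$ we have $h_1+h_2+h_3=0$, and any two of the forms map $V$ bijectively onto $\Z^2$.

An \emph{$i$-cut} is a line on which $h_i$ has a constant value in $\Z+1/2$. The \emph{frame} of a vertex $\bc$ is the polygon $\{z\in\R^2\mid \|z-\bc\|=\rho\}$. Its two closed sides on which $h_i(z-\bc)=\pm\rho$ are the \emph{$i$-sides} of $\bc$, and they lie on $i$-cuts. The corners of the frame are $\bc+(\pm\rho,\pm\rho)$ and, in $G_T$, also $\bc+(\pm L,0)$.

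The crossing points of the cuts are exactly the midpoints of the edges, and each of them lies on exactly two cuts. If $\bc$ separates the ends of an edge, then the ends are at distances $r$ and $r+1$ from $\bc$, and so the midpoint lies on the frame of $\bc$.

We say that $\bc$ \emph{splits} a face of the grid if $B_r(\bc)$ contains some but not all of its vertices. Each side of the frame of $\bc$ runs through $2r+O(1)$ evenly spaced faces. Apart from $O(1)$ exceptions, these are the faces split by $\bc$. For a code $C$ and a face $T$, let $N(T)$ be the number of codewords that split $T$. Put
\[
(N_0,\gamma)=(2,\,1/3)\ \text{ in } G_T,\qquad (N_0,\gamma)=(3,\,3/8)\ \text{ in } G_S.
\]
The next observation is the basis of the lower bounds in \cite{chhl} and \cite{hl}.

\begin{lemma}\label{FaceLemma}
If $C$ separates every two vertices of a face $T$, then $N(T)\ge N_0$.
\end{lemma}
\begin{proof}
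One codeword cannot separate all three pairs of vertices of a triangle. In $G_S$, let $\bc$ split the face with centre $\bc+(p,q)$. Since $p+q$ is odd, we may assume by symmetry that $p>q\ge0$. Then $p=r$ or $p=r+1$, and $B_r(\bc)$ contains three vertices or one vertex of the face, respectively. So $\bc$ only separates one vertex from the other three, and two codewords are not enough.
\end{proof}

There are two faces per vertex in $G_T$ and one in $G_S$. The upper mean of $N(T)$ over all faces is therefore $(6r+O(1))D(C)$ in $G_T$ and $(8r+O(1))D(C)$ in $G_S$. In both grids, it equals
\begin{equation}\label{MeanN}
\frac{N_0}{\gamma}\,(r+O(1))\,D(C).
\end{equation}
Hence, Lemma~\ref{FaceLemma} gives the counting bound $D(G,r)\ge(\gamma-o(1))/r$.

\medskip

We next give a sufficient condition for separation in $G_T$. As in the king grid \cite{king}, the corners of the balls need special care. A vertex $\bw$ is a \emph{corner} of $B_r(\bc)$ if the numbers $h_i(\bw-\bc)$ are $0$, $r$ and $-r$ in some order. Let $i$ be the index with $h_i(\bw-\bc)=0$. Exactly two edges at $\bw$ both leave $B_r(\bc)$ and change the value of $h_i$. We say that the corner is \emph{guarded} by $C$ if the midpoint of at least one of these two edges lies on an $i$-side of a codeword of $C$.

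\begin{lemma}\label{Criterion}
Let $C'\subseteq C$ be codes in $G_T$. Assume that the midpoint of every edge lies on the frame of a codeword of $C'$, and that all corners of the balls $B_r(\bc)$, $\bc\in C'$, are guarded by $C$. Then $C$ separates any two vertices $\bu$ and $\bv$ with $1\le d(\bu,\bv)\le r$.
\end{lemma}
\begin{proof}
In this proof, we write points in the coordinates $(h_1,h_2,h_3)$. Suppose that the midpoint of an edge lies on the side $h_i=\rho$ of the frame of the origin. Then one end has $h_i=r+1$, while the other end has $h_i=r$ and its two remaining coordinates in $[-r,0]$. For the side $h_i=-\rho$, all signs are reversed.

Let $\mathbf{p}=(1,-1,0)$ and $\mathbf{q}=(1,0,-1)$. After permuting the coordinates and possibly exchanging $\bu$ and $\bv$, we have $\bv=\bu+a\mathbf{p}+b\mathbf{q}$ with $a\ge1$, $b\ge0$ and $a+b\le r$. Let
\[
P=\{\bu+s\mathbf{p}+t\mathbf{q}\mid 0\le s\le a,\ 0\le t\le b\}.
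\]
We claim that if an edge in $P$ has its midpoint on a $1$-side of $\bc$, then $\bc$ separates $\bu$ and $\bv$. Take $\bc$ as the origin. If the side is $h_1=\rho$, then $h_1(\bv)>r$. Moreover, $\bu$ is obtained from the inner end of the edge by subtracting at most $r$ vectors $\mathbf{p}$ or $\mathbf{q}$, and thus $\bu\in B_r(\bc)$. The side $h_1=-\rho$ is symmetric, with the roles of $\bu$ and $\bv$ exchanged. This proves the claim.

Now choose $\bc\in C'$ whose frame contains the midpoint of $\bu$ and $\bu+\mathbf{p}$, and take it as the origin. By the claim, we may assume that the midpoint is on a $2$-side. If this side is $h_2=-\rho$, then $\bu\in B_r(\bc)$ and $h_2(\bv)<-r$, and we are done. If it is $h_2=\rho$, then $\bu\notin B_r(\bc)$, and we have $|h_1(\bv)|\le r$, $|h_2(\bv)|\le r$ and $h_3(\bv)\le0$. So $\bc$ separates the pair unless $h_3(\bv)<-r$.

In this last case, the corner $\bw=(0,r,-r)$ equals $\bu+\mathbf{p}+t\mathbf{q}$ for some $t$ with $0\le t<b$. The two edges in the definition of guarding join $\bw$ to $\bw-\mathbf{p}$ and to $\bw+\mathbf{q}$. Both of them lie in $P$, so the claim applies to the codeword that guards $\bw$.
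\end{proof}

\section{The proof of the upper bound}\label{Upper}

In this section, the grid is $G_T$ and $r\ge3$. Covering all $2$-cuts by frames would require density about $1/(2r)$. We instead leave one seventh of every $2$-cut and of every $3$-cut uncovered. The gaps are confined to horizontal bands in which the $1$-cuts are completely covered. Within such a band, the gaps of the $2$-cuts and those of the $3$-cuts lie in alternate vertical strips, so that they never cross.

\subsection{The construction of the code}

Let $A=L/6$, so that $\rho=3A$, and let $[t]=\lfloor t+1/2\rfloor$. For $j,n\in\Z$, define
\[
x_j=j+2\left[\frac{j(r-1)}{3}\right]\qquad\text{and}\qquad w_n=[nA].
\]
The sequence $(x_j)$ is strictly increasing, and $|x_j-2jA|\le2/3$. We have
\begin{equation}\label{Columns}
x_j\equiv j\pmod 2,\qquad x_{j+3}=x_j+L,\qquad |x_j+w_n-(2j+n)A|\le\frac76 .
\end{equation}
For $a\in\{0,1\}$ and $\kappa>0$, let
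\[
S_{n,a}(\kappa)=\big[(7n+3a)A-\kappa,\ (7n+3a+1)A+\kappa\big]
\]
and
\[
C(\kappa)=\{(x_j+w_n,\,y)\in V\mid j,n\in\Z,\ y\in S_{n,0}(\kappa)\cup S_{n,1}(\kappa)\}.
\]
Finally, let $C_0$ consist of the vertices at which $h_1$, $h_2$ and $h_3$ are all divisible by $r+1$. Our code is
\[
C=C(13/6)\cup C_0,
\]
and its main part is $C'=C(7/6)$.

\begin{example}
Let $r=10$. Then $x_j=7j$, $w_0=0$ and $w_1=4$. For $n=0$, the code $C'$ uses the columns $x\equiv0\pmod 7$ in the rows $-1,\dots,4$ and $10,\dots,15$. For $n=1$, it uses the columns $x\equiv4\pmod7$ in the rows $24,\dots,29$ and $34,\dots,39$.

On the cut $x+y=1$, the frames of $(\pm21,1)$ cover the part $|x|\le10.5$, and the frames of $(-45,25)$ and $(-3,25)$ cover the part $-34.5\le x\le-13.5$. Modulo $7$, the gap between these parts is $0.5<x<3.5$. The corresponding gaps of the $3$-cuts lie over $3.5<x<7.5$.
\end{example}

\subsection{The main theorem}

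The hypotheses of Lemma~\ref{Criterion} are supplied by the next two lemmas, which are proved in Section~\ref{UpperProofs}.

\begin{lemma}\label{EdgeLemma}
The midpoint of every edge of $G_T$ lies on the frame of a codeword of $C'$.
\end{lemma}

\begin{lemma}\label{CornerLemma}
For every $\bc\in C'$, the six corners of $B_r(\bc)$ are guarded by $C$.
\end{lemma}

\begin{thm}\label{UpperThm}
For every $r\ge3$, the code $C$ is $r$-identifying in $G_T$, and
\[
D(G_T,r)\le D(C)\le\frac{3}{7r}+\frac{8}{r^2}.
\]
\end{thm}
\begin{proof}
Let $\bu\in V$ and $i\ne j$. There is a codeword $\bc\in C_0$ with $-r\le h_i(\bc-\bu)\le0$ and $0\le h_j(\bc-\bu)\le r$, and it belongs to $B_r(\bu)$. Thus $C$ meets every ball. Moreover, $\bc$ separates $\bu$ from every $\bv$ with $h_i(\bv-\bu)>r$. Any two vertices at distance more than $r$ satisfy such an inequality in one of the two orders. All other pairs are separated by Lemmas~\ref{Criterion}, \ref{EdgeLemma} and~\ref{CornerLemma}.

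It remains to estimate the density. For fixed $n$, each integer $y\in S_{n,a}(\kappa)$ contributes the codewords in every second column $x_j+w_n$. These are three out of every $L$ consecutive vertices of the row. An interval $S_{n,a}(\kappa)$ contains at most $A+2\kappa+1$ integers, and there are two such intervals per height $7A$. Hence,
\[
D(C(\kappa))\le\frac3L\cdot\frac{2(A+2\kappa+1)}{7A}=\frac{6}{7L}+\frac{36(2\kappa+1)}{7L^2}.
\]
Taking $\kappa=13/6$, we obtain
\[
D(C)\le\frac{6}{7L}+\frac{192}{7L^2}+\frac1{(r+1)^2}\le\frac3{7r}+\frac8{r^2}.\qedhere
\]
\end{proof}

\subsection{The proofs of the lemmas}\label{UpperProofs}

A $1$-side is a horizontal segment of length $L$, and $x_{j+2}-x_j<L$. This gives the following fact, which is used in both proofs.
\begin{itemize}
\item[(H)] If an integer $y_0$ lies in some $S_{n,a}(\kappa)$, then the cuts $y=y_0\pm\rho$ are completely covered by $1$-sides of codewords of $C(\kappa)$.
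\end{itemize}

\begin{proof}[Proof of Lemma~\ref{EdgeLemma}]
Write $S_{n,a}=S_{n,a}(7/6)$. Assume to the contrary that a midpoint $(x,y)$ lies on no frame of $C'$.

1) Suppose that the midpoint lies on the $2$-cut $x+y=s$, where $s$ is odd. Let $m=\lfloor s/A\rfloor$, and choose $a\in\{0,1\}$ with $a\equiv m\pmod2$. For $n\in\Z$, put
\[
j_n=\frac{m-3a}{2}-4n,\qquad \xi_n=x_{j_n}+w_n,\qquad y_n=s-\xi_n .
\]
Since $m-(2j_n+n)=7n+3a$, it follows from \eqref{Columns} that $y_n\in S_{n,a}$. The points $(\xi_n\pm L,y_n)$ are vertices, because $s$ and $L$ are odd. They lie in the columns with indices $j_n\pm3$, so they belong to $C'$. Their frames share the corner $(\xi_n,y_n)$, and together they cover the part of the cut above $[\xi_n-\rho,\xi_n+\rho]$.

Consequently, $\xi_{n+1}+\rho<x<\xi_n-\rho$ for some $n$. Writing $j=j_n$ and using $x_{j-4}=x_{j-1}-L$, we get
\begin{equation}\label{Gap2}
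x_{j-1}+w_{n+1}<x+\rho<x_j+w_n .
\end{equation}
We also get $y_n+\rho<y<y_{n+1}-\rho$, and therefore
\begin{equation}\label{Band}
(7n+3a+3)A-\frac76<y<(7n+3a+5)A+\frac76 .
\end{equation}

2) Suppose that the midpoint lies on the $3$-cut $y-x=s$, where $s$ is odd. Define $m$ and $a$ as before, but now put
\[
j_n=\frac{3a-m}{2}+3n,\qquad \xi_n=x_{j_n}+w_n,\qquad y_n=s+\xi_n .
\]
Again $y_n\in S_{n,a}$, and the frames of the codewords $(\xi_n\pm L,y_n)$ cover the cut above $[\xi_n-\rho,\xi_n+\rho]$. This time $\xi_n+\rho<x<\xi_{n+1}-\rho$ for some $n$. Hence, \eqref{Band} holds again, and with $i=j_n+3$ we have
\begin{equation}\label{Gap3}
x_i+w_n<x+\rho<x_i+w_{n+1}.
\end{equation}

3) The midpoint lies on two cuts, so at least one of the previous cases applies. By \eqref{Band}, we have $y-\rho\in S_{n,a}$ or $y+\rho\in S_{n+1,a}$. Thus, (H) shows that the midpoint is not on a $1$-cut, and both cases apply.

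Since $A\ge7/6$, the intervals \eqref{Band} belonging to different values of $n$ are disjoint, whatever the values of $a$. So \eqref{Gap2} and \eqref{Gap3} hold with the same $n$. Together they give $x_{j-1}<x_i<x_j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{CornerLemma}]
Let $\bc=(x_j+w_n,y_0)$ with $y_0\in S_{n,a}(7/6)$. If $a=0$, then $y_0+r\in S_{n,1}(13/6)$. If $a=1$, then $y_0-r\in S_{n,0}(13/6)$. By (H), one of the cuts $y=y_0\pm1/2$ is completely covered by $1$-sides of codewords of $C$. This guards the corners $\bc+(\pm2r,0)$.

By \eqref{Columns}, the four vertices $\bc+(\pm L,\pm1)$ belong to $C(13/6)$. Consider the corner $\bc+(-r,r)$, for which the relevant index is $i=2$. The edge joining it to $\bc+(-r+1,r+1)$ has the midpoint $\bc'+(r+3/2,r-1/2)$, where $\bc'=\bc+(-L,1)$. This point lies on a $2$-side of $\bc'$. The remaining three corners follow by reflecting in the horizontal and vertical lines through $\bc$.
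\end{proof}

\section{The proof of the lower bounds}\label{Lower}

We now treat $G_T$ and $G_S$ together. Recall that $\gamma=1/3$ in the former and $\gamma=3/8$ in the latter.

\subsection{The limit problem}

Let $K=\{z\mid\|z\|=1\}$ be the unit frame. Let $\sigma_i$ be the measure that spreads mass $2$ uniformly over each of the two sides of $K$ on which $h_i=\pm1$. These sides have the form $[p,p+e_i]$, where
\[
\begin{array}{llll}
e_1=(2,0), & e_2=(0,2) & & \text{in } G_S,\\[2pt]
e_1=(2,0), & e_2=(-1,1), & e_3=(-1,-1) & \text{in } G_T.
\end{array}
\]
Let $\Lambda$ be the lattice generated by the vectors $e_i$.

In the limit, a code becomes a measure $\mu$, and the convolution $\mu*\sigma_i$ records how many $i$-sides there are per $i$-cut near each point. Equality in the counting bound leads to the following notion.

\begin{definition}
Let $\mu$ be a non-negative Borel measure on $\R^2$ whose values on unit discs are uniformly bounded. We call $\mu$ \emph{tight} if each $\mu*\sigma_i$ has a density $F_i$ with respect to the Lebesgue measure and, at almost every point, the vector $F=(F_i)_i$ is
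\begin{itemize}
\item a permutation of $(1,1,0)$ in the case of $G_T$,
\item a permutation of $(1,1/2)$ in the case of $G_S$.
\end{itemize}
We call $F$ the \emph{profile} of $\mu$.
\end{definition}

\subsection{The main theorem}

The argument consists of three lemmas, whose proofs are given in Section~\ref{LowerProofs}.

\begin{lemma}\label{LimitLemma}
Let $r_k\to\infty$, and let $C_k,Z_k\subseteq V$ be such that $C_k$ separates, with radius $r_k$, every two distinct vertices outside $Z_k$. If $D(Z_k)\to0$ and $\limsup_k r_kD(C_k)\le\gamma$, then there exists a tight measure.
\end{lemma}

\begin{lemma}\label{PeriodLemma}
The profile of a tight measure has the periods $2e_1$ and $2e_2$ in the case of $G_T$, and the periods $(12,12)$ and $(12,-12)$ in the case of $G_S$.
\end{lemma}

\begin{lemma}\label{FourierLemma}
The profile of a tight measure cannot have both of the periods listed in Lemma~\ref{PeriodLemma}.
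\end{lemma}

\begin{thm}\label{LowerThm}
There exist $\varepsilon>0$ and $r_0$ with the following property. Let $r\ge r_0$, let $Z\subseteq V$ have density at most $\varepsilon$, and let $C$ be a code that separates every two distinct vertices outside $Z$. Then
\[
D(C)\ge\frac{1/3+\varepsilon}{r}\ \text{ in } G_T
\qquad\text{and}\qquad
D(C)\ge\frac{3/8+\varepsilon}{r}\ \text{ in } G_S .
\]
In particular, these bounds hold for all $r$-identifying and all $r$-locating-dominating codes when $r$ is sufficiently large.
\end{thm}
\begin{proof}
If the statement fails in one of the grids, then counterexamples for $\varepsilon=1/k$ and $r_0=k$ satisfy the assumptions of Lemma~\ref{LimitLemma}. So a tight measure exists, and Lemmas~\ref{PeriodLemma} and~\ref{FourierLemma} contradict each other.

For an identifying code, take $Z=\emptyset$. For a locating-dominating code, take $Z=C$; if $D(C)>\varepsilon$, then the bounds are trivial for large $r$.
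\end{proof}

\subsection{The proofs of the lemmas}\label{LowerProofs}

\begin{proof}[Proof of Lemma~\ref{LimitLemma}]
We omit the index $k$ from $r$, $\rho$ and $N$.

1) We first find large regions in which the count of Lemma~\ref{FaceLemma} is almost exact. For a face $T$, let $W(T)=|N(T)-N_0|+|T\cap Z_k|$. By Lemma~\ref{FaceLemma},
\[
0\le W(T)\le N(T)-N_0+(2N_0+1)\,|T\cap Z_k| .
\]
In view of \eqref{MeanN}, the upper mean $\eta_k$ of $W$ tends to $0$. Choose $R_k\to\infty$ such that $R_k^2(\eta_k+1/k)\to0$. By averaging, there is a vertex such that the mean of $W$ over the faces within distance $R_k\rho$ of it is at most $\eta_k+1/k$. We translate this vertex to the origin. Denoting the centre of $T$ by $z_T$, we then have
\begin{equation}\label{SmallWaste}
\sum_{\|z_T\|\le R\rho}W(T)=o(\rho^2)\qquad\text{for every fixed } R.
\end{equation}

2) Consider the measures
\[
\mu_k=\frac1\rho\sum_{\bc\in C_k}\delta_{\bc/\rho}
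\qquad\text{and}\qquad
\omega_k=\frac1{\rho^2}\sum_T N(T)\,\delta_{z_T/\rho}.
\]
A face has area $1$ in $G_T$ and area $2$ in $G_S$. By \eqref{SmallWaste}, the measures $\omega_k$ converge vaguely to $2$ times and $3/2$ times the Lebesgue measure, respectively.

Each codeword splits at least $\rho$ faces within distance $2\rho$. Hence, $\limsup_k\mu_k(B)$ is bounded by an absolute constant for all discs $B$ of radius $2$. After passing to a subsequence, $\mu_k$ converges vaguely to a measure $\mu$ that is uniformly bounded on unit discs.

The faces split by a codeword are evenly spaced along its frame, with $2\rho+O(1)$ of them on each side. So for every continuous $\varphi$ of compact support we have, uniformly in $\bc$,
\[
\frac1\rho\sum_{T\text{ split by }\bc}\varphi(z_T/\rho)=\sum_i\int\varphi(\bc/\rho+z)\,d\sigma_i(z)+o(1).
\]
Thus $\omega_k\to\sum_i\mu*\sigma_i$. It follows that each $\mu*\sigma_i$ has a density $F_i\ge0$, and that almost everywhere
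\begin{equation}\label{SumF}
F_1+F_2+F_3=2\ \text{ in } G_T,\qquad F_1+F_2=3/2\ \text{ in } G_S .
\end{equation}

3) Almost every point $z$ is a Lebesgue point of all the $F_i$ and has the following property: for each corner $p$ of $K$, the disc of radius $t$ around $z-p$ has $\mu$-measure $O(t^2)$ as $t\to0$. Fix such a point and two indices $i\ne j$, and let
\[
P_t=\{z'\mid |h_i(z'-z)|\le t,\ |h_j(z'-z)|\le t\}.
\]
The parallelogram $\rho P_t$ is crossed by $2t\rho+O(1)$ of the $i$-cuts. Call such a cut \emph{free} if its intersection with $\rho P_t$ meets no $i$-side of a codeword.

For large $k$, only $O(t^2\rho)$ of the $i$-sides have an endpoint in $\rho P_t$. Any other $i$-side that meets $\rho P_t$ crosses it completely. In both grids, such a side contributes $\operatorname{area}(P_t)/(2t\rho)$ to $(\mu_k*\sigma_i)(P_t)$. As $P_t$ is compact, we have $\limsup_k(\mu_k*\sigma_i)(P_t)\le\int_{P_t}F_i$. So the proportion of the $i$-cuts that are not free is at most $F_i(z)+o(1)$, when first $k\to\infty$ and then $t\to0$. The same holds for $j$.

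Suppose that $F_i(z)<1$ and $F_j(z)<1$. For a small fixed $t$, positive proportions of the $i$-cuts and of the $j$-cuts are then free. Their crossings are the midpoints of $\Omega(\rho^2)$ edges whose ends are not separated. Each of these edges has an end in $Z_k$, which contradicts \eqref{SmallWaste}. Hence, at most one of the numbers $F_i(z)$ is smaller than $1$. Together with \eqref{SumF}, this completes the proof for $G_T$.

In $G_S$, suppose that $F_1(z)<1/2$. Then there are $\Omega(\rho)$ integers $y_0$ for which both cuts $y=y_0\pm1/2$ are free. A codeword that separates two vertices $(x_0,y_0\pm1)$ has a $1$-side through one of the points $(x_0,y_0\pm1/2)$. So we again find $\Omega(\rho^2)$ unseparated pairs, contrary to \eqref{SmallWaste}. Thus $F_1(z)\ge1/2$, and likewise $F_2(z)\ge1/2$. Since one of the two is at least $1$, the claim follows from \eqref{SumF}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{PeriodLemma}]
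Let $\mu$ be tight with profile $F$. We study the curves along which $F$ jumps. The first two parts of the proof are common to both grids.

\medskip

1) \emph{The profile has locally bounded variation.} Differentiating $\sigma_i$ along $e_i$, we obtain
\begin{equation}\label{Derivative}
\partial_{e_i}F_i=2\sum_{[p,\,p+e_i]}\big(\mu*\delta_p-\mu*\delta_{p+e_i}\big)
\end{equation}
in the sense of distributions, where the sum is over the two $i$-sides of $K$. So $\partial_{e_i}F_i$ is a locally finite measure. In $G_S$ this suffices, because $F_1+F_2$ is constant.

In $G_T$, it follows that the points $z$ of a fixed bounded set with $F_i(z+te_i)\ne F_i(z)$ form a set of area $O(|t|)$. Suppose that $F(z)\ne F(z+te_2)$ although $F_2(z)=F_2(z+te_2)$. Then $F_1$ vanishes at one of these two points, say $z_1$, and $F_3$ vanishes at the other, say $z_3$. Since $e_1+e_2+e_3=0$, there is a point $z'$ with $z'-z_1=\pm te_1$ and $z'-z_3=\pm te_3$. The functions $F_1$ and $F_3$ cannot both vanish at $z'$, so $F_1(z')\ne F_1(z_1)$ or $F_3(z')\ne F_3(z_3)$. Therefore, $F(z+te_2)\ne F(z)$ only on a set of area $O(|t|)$ in any fixed bounded set. By symmetry, the same is true for $e_1$, and $F$ has locally bounded variation.

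\medskip

2) \emph{The jump relations.} We use two standard facts on functions of locally bounded variation with finitely many values \cite[Theorems~3.59 and~3.77]{afp}. First, the distributional gradient $\nabla F$ is concentrated on countably many $C^1$ arcs. Second, if $\Gamma$ is any $C^1$ arc with a continuous unit normal $\nu$, then $F$ has one-sided traces $F^+$ and $F^-$ at almost every point of $\Gamma$, and the restriction of $\nabla F$ to $\Gamma$ is $(F^+-F^-)\otimes\nu$ times arc length. Here $F^\pm$ is the limit in the mean of $F$ over small half-discs on the side of $\pm\nu$. In particular, the traces are among the values of $F$.

Fix an arc $\Gamma$. For almost every $z\in\Gamma$, the following quantities are defined for all $\lambda\in\Z^2$ simultaneously. Let $F^\pm(\lambda)$ be the traces on $\Gamma+\lambda$ at $z+\lambda$, and let $J(\lambda)=F^+(\lambda)-F^-(\lambda)$. Restrict $\mu$ to $\Gamma+\lambda$, take the part that is absolutely continuous with respect to arc length, and let $g(\lambda)\ge0$ be its density at $z+\lambda$. Finally, put $d_i=\nu(z)\cdot e_i$. By \eqref{Derivative},
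\begin{equation}\label{Jump}
d_iJ_i(\lambda)=2\sum_{[p,\,p+e_i]}\big(g(\lambda-p)-g(\lambda-p-e_i)\big).
\end{equation}
We claim that the next two statements also hold for almost every $z\in\Gamma$.
\begin{itemize}
\item[(a)] If $d_i=0$ for some $i$, then $g$ and $J$ vanish identically.
\item[(b)] Let $[p,p+e]$ be an $i$-side of $K$, where $e=\pm e_i$, and let $g(\lambda-p)>0$. If $\nu\cdot e>0$, then $F_i^+(\lambda)>0$. If $\nu\cdot e<0$, then $F_i^-(\lambda)>0$.
\end{itemize}

For (a), let $\Gamma_0$ be the subset of $\Gamma$ on which $d_i=0$. It is the set of critical points of $h_i$ on $\Gamma$, so $h_i(\Gamma_0)$ is a null set. The sum of $\Gamma_0+\lambda$ and an $i$-side of $K$ therefore has area zero. Its measure under $\mu*\sigma_i$ is at least $2\mu(\Gamma_0+\lambda)$, and hence $\mu(\Gamma_0+\lambda)=0$. So $g$ vanishes. Now \eqref{Jump} gives $J_j=0$ for $j\ne i$, and then $J_i=0$ by \eqref{SumF}.

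For (b), assume that $\nu\cdot e>0$, the other case being symmetric. We may also assume that $z+\lambda-p$ is a Lebesgue point of the density on $\Gamma+\lambda-p$. The subarc of length $t$ around this point then has $\mu$-measure $\Omega(t)$. For small $t$, the sum of this subarc and the segment $[p+te,p+2te]$ lies in a half-disc of radius $O(t)$ on the positive side of $z+\lambda$. The integral of $F_i$ over this half-disc is thus $\Omega(t^2)$, and $F_i^+(\lambda)>0$.

In what follows, $\tau_v$ denotes translation by $v$. We use repeatedly the following consequence of telescoping.
\begin{itemize}
\item[(c)] If $H$ is bounded and $\tau_vH-H$ is invariant under $\tau_v$, then $\tau_vH=H$.
\end{itemize}

\medskip

3) \emph{The triangular grid.} Here $\{i,j,k\}=\{1,2,3\}$. The corners of $K$ are the points $\pm e_i$. The two sides at $e_i$ leave it in the directions $e_j$ and $e_k$, and the two sides at $-e_i$ leave it in the directions $-e_j$ and $-e_k$. For $\lambda\in\Lambda$, put $m_i(\lambda)=g(\lambda-e_i)-g(\lambda+e_i)$. Then \eqref{Jump} reads
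\begin{equation}\label{JumpT}
d_iJ_i=2(m_j+m_k).
\end{equation}

Suppose that $J(\lambda)\ne0$. By (a), none of $d_1,d_2,d_3$ is zero. Name the indices so that $F_j^-(\lambda)=0$ and $F_k^+(\lambda)=0$. Then $(J_i,J_j,J_k)=(0,1,-1)$ at $\lambda$, and so
\[
m_j+m_k=0,\qquad 2(m_i+m_k)=d_j,\qquad 2(m_i+m_j)=-d_k .
\]
By (b), if $g(\lambda-p)>0$ for a corner $p$, then a $j$-side at $p$ can only leave towards the positive side of $\Gamma$, and a $k$-side only towards the negative side. For the corners $\pm e_k$ this gives $m_kd_j\ge0$, and for the corners $\pm e_j$ it gives $m_jd_k\le0$.

If $d_jd_k<0$, then $m_j$ and $m_k$ cannot have opposite signs, so both are zero. But then $d_j=2m_i=-d_k$ and $d_i=0$, a contradiction. Thus $d_jd_k>0$. At each of the corners $\pm e_i$, the two sides now leave towards the same side of $\Gamma$, so $g(\lambda\pm e_i)=0$. It follows that $m_i=0$ and $d_j=2m_k=-2m_j=d_k$. We have shown that
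\begin{equation}\label{Rigid}
J(\lambda)\ne0\quad\Longrightarrow\quad J_i(\lambda)=0,\ \ m_i(\lambda)=0\ \text{ and }\ d_j=d_k\ \text{ for some } i.
\end{equation}

Assume now that $J(0)\neq0$ and, say, $d_2=d_3$. Then $d_1=-2d_2\ne d_2$, so \eqref{Rigid} can only hold with $i=1$. At the points where $J=0$, all three $m_i$ vanish by \eqref{JumpT}. Hence, $J_1=0$, $m_1=0$ and $m_2=-m_3$ on the whole of $\Lambda$. The equation $m_1=0$ says that $g$ has the period $2e_1$ on $\Lambda$. Therefore,
\[
m_3(\lambda+e_1)=g(\lambda+e_2+2e_1)-g(\lambda-e_2)=-m_2(\lambda)=m_3(\lambda).
\]
Since $d_2J_2=2m_3$ and $J_3=-J_2$, the function $J$ has the period $e_1$ on $\Lambda$.

We conclude that $\nabla F=M_1+M_2+M_3$, where $M_i$ is the part of $\nabla F$ carried by the jump points whose tangent is parallel to $e_j-e_k$. The measure $M_i$ is invariant under $\tau_{e_i}$, and it does not contribute to $\nabla F_i$.

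Let $H=\tau_{e_1}F_2-F_2$. Only $M_3$ contributes to $\nabla H$. So $H$ is constant in the direction $e_1-e_2$, and $\tau_{e_3}H-H$ is constant. By (c), the function $H$ has the period $e_3$, and hence also the period $(e_1-e_2)-e_3=2e_1$. The same is then true of $\tau_{2e_1}F_2-F_2=H+\tau_{e_1}H$, and (c) shows that $F_2$ has the period $2e_1$. By symmetry, so does $F_3$, and thus so does $F$. The period $2e_2$ is obtained in the same way.

\medskip

4) \emph{The square grid.} Let $X$ and $Y$ be the operators on functions on $\Lambda$ given by $Xf(\lambda)=f(\lambda-e_1)$ and $Yf(\lambda)=f(\lambda-e_2)$. Put $f=2J_1=-2J_2$, which takes values in $\{0,\pm1\}$, and $\tilde g(\lambda)=g(\lambda+(1,1))$. Then \eqref{Jump} reads
\[
d_1f=4(1-X)(1+Y)\tilde g,\qquad -d_2f=4(1+X)(1-Y)\tilde g .
\]
Adding and subtracting, we get $(d_1-d_2)f=8(1-XY)\tilde g$ and $(d_1+d_2)f=8(Y-X)\tilde g$. Therefore,
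\begin{equation}\label{JumpS}
(d_1+d_2)(1-XY)f=(d_1-d_2)(Y-X)f .
\end{equation}
If the tangent of $\Gamma$ at $z$ is parallel to $(1,1)$, then $d_1+d_2=0$, and $f$ has the period $(2,-2)$. If it is parallel to $(1,-1)$, then $f$ has the period $(2,2)$. We claim that for all other tangents $X^6f=Y^6f=f$.

By (a), we may assume that $d_1d_2\ne0$. Then \eqref{JumpS} takes the form $(1-XY)f=t(Y-X)f$ with $t\notin\{0,\pm1\}$. If both sides vanish identically, then $X^2f=Y^2f=f$. Otherwise $t=\pm2$ or $t=\pm1/2$, since $(1-XY)f$ and $(Y-X)f$ take values in $\{0,\pm1,\pm2\}$. Replacing $Y$ by $Y^{-1}$ changes $t$ into $1/t$, so we may assume that $t=\pm2$.

Now $(1-XY)f$ is even, so $f$ is invariant under $XY$ modulo $2$. The same then holds for $(Y-X)f$, which takes values in $\{0,\pm1\}$. So $|(1-XY)f|$ is constantly $0$ or constantly $2$ along each orbit of $XY$. In other words, $f$ is constant or alternating along each orbit, and $(XY)^2f=f$. Write $f=f_++f_-$, where $f_\pm=(f\pm XYf)/2$. Both parts satisfy the same equation as $f$, and $XYf_\pm=\pm f_\pm$. For $f_+$ the equation gives $Xf_+=Yf_+$, and thus $X^2f_+=f_+$. For $f_-$ it gives $(X^2\pm X+1)f_-=0$, and thus $X^6f_-=f_-$. So $X^6f=f$, and then also $Y^6f=f$. This proves the claim.

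Let $v=(12,-12)$ and $H=\tau_vF_1-F_1$. We have shown that the jumps of $F_1$ at $z$ and $z-v$ agree unless the tangent is parallel to $v$. So $H$ jumps only where the tangent is parallel to $v$, which means that $\partial_vH=0$. By (c), the function $F_1$, and hence $F$, has the period $v$. The period $(12,12)$ follows by symmetry.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{FourierLemma}]
Assume that $F$ has the stated periods. For $\theta\in\R^2$, let
\[
\hat F_i(\theta)=\lim_{R\to\infty}\frac1{4R^2}\int_{[-R,R]^2}e^{-\mathrm{i}\theta\cdot z}F_i(z)\,dz
\qquad\text{and}\qquad
\hat\sigma_i(\theta)=\int e^{-\mathrm{i}\theta\cdot z}\,d\sigma_i(z).
\]
The corresponding averages of $\mu$ are bounded, so they converge to some number $c(\theta)$ along a subsequence. Since $\mu$ is uniformly bounded on unit discs, the boundary of the square has a negligible effect, and
\[
\hat F_i(\theta)=c(\theta)\,\hat\sigma_i(\theta)\qquad\text{for all } i.
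\]
For $\theta=0$, this shows that the components of $F$ have the same mean. Hence, $F$ is not constant, and $\hat F(\theta)\ne0$ for some non-zero $\theta$ in the lattice dual to the periods. As $\sum_iF_i$ is constant, we obtain for this $\theta$ that
\begin{equation}\label{Frequency}
\sum_i\hat\sigma_i(\theta)=0,\quad\text{but the numbers $\hat\sigma_i(\theta)$ are not all zero.}
\end{equation}

In $G_T$, we have $\theta\cdot e_i\in\pi\Z$ for all $i$. A direct integration gives
\[
(\theta\cdot e_i)\,\hat\sigma_i(\theta)=-4\big(\sin(\theta\cdot e_j)+\sin(\theta\cdot e_k)\big)=0,
\]
where $\{i,j,k\}=\{1,2,3\}$. At least two of the numbers $\theta\cdot e_i$ are non-zero. So at least two of the numbers $\hat\sigma_i(\theta)$ vanish, which contradicts \eqref{Frequency}.

In $G_S$, write $\theta=(\xi,\eta)$. Then $\alpha=\xi+\eta$ and $\beta=\xi-\eta$ are integer multiples of $\pi/6$, and
\[
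\hat\sigma_1(\theta)=4\,\frac{\sin\xi}{\xi}\cos\eta,\qquad
\hat\sigma_2(\theta)=4\cos\xi\,\frac{\sin\eta}{\eta},
\]
with the usual convention at zero. If $\xi=0$, then \eqref{Frequency} gives $\eta=-\tan\eta$. This is impossible, because $\eta$ is a non-zero rational multiple of $\pi$, and so $\eta$ is transcendental while $\tan\eta$ is algebraic. The case $\eta=0$ is symmetric.

Thus $\xi\eta\ne0$, that is, $|\alpha|\ne|\beta|$. We now have
\[
\hat\sigma_1(\theta)=\frac{2(\sin\alpha+\sin\beta)}{\xi},\qquad
\hat\sigma_2(\theta)=\frac{2(\sin\alpha-\sin\beta)}{\eta},
\]
and \eqref{Frequency} yields $\alpha\sin\alpha=\beta\sin\beta$. For an integer $a$, the number $|a\sin(a\pi/6)|$ equals
\[
0,\qquad \frac{|a|}{2},\qquad \frac{\sqrt3\,|a|}{2}\qquad\text{or}\qquad |a|
\]
according as $a\equiv0$, $\pm1$, $\pm2$ or $3\pmod 6$. The last three are half of an odd integer, an irrational number and a non-zero integer, respectively. So a non-zero value determines $|a|$. Since $|\alpha|\ne|\beta|$, we must have $\sin\alpha=\sin\beta=0$. But then $\hat\sigma_1(\theta)=\hat\sigma_2(\theta)=0$, which again contradicts \eqref{Frequency}.
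\end{proof}

\end{document}
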